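\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fin}{\begin{flushright}$\blacksquare$\end{flushright}}

\theorembodyfont{\itshape} \theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\title{A sharp spectral bound for the first Fourier zero of a symmetric convex domain in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Take a centrally symmetric convex domain in the plane, and let $\kappa$ be the distance from the origin to
the nearest real zero of the Fourier transform of its indicator function. We prove that $\kappa^2$ is at most the second
Dirichlet eigenvalue of the domain, with equality only for discs. This is the planar case of a conjecture of Benguria,
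Levitin and Parnovski. We also obtain the sharp bound $\kappa\le 8\pi/P$ in terms of the perimeter $P$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega\subset\R^2$ be a bounded convex domain with $\Omega=-\Omega$. The Fourier transform of its indicator
function,
$$F(\xi)=\int_\Omega \cos(\xi\cdot x)\di x,$$
is real and is positive near the origin. We are interested in
$$\kappa(\Omega)=\inf\{|\xi| : \xi\in\R^2,\ F(\xi)=0\}.$$
Denote by $\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$ the eigenvalues of the Dirichlet Laplacian, and by $j_{\nu,k}$
the $k$-th positive zero of the Bessel function $J_\nu$. For a disc of radius $R$, both $\kappa$ and $\sqrt{\lambda_2}$
equal $j_{1,1}/R$. Benguria, Levitin and Parnovski \cite{BLP} made two conjectures about symmetric convex domains in any
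dimension. The first says that the ball has the largest $\kappa$ for a given volume. The second says that
$\kappa\le\sqrt{\lambda_2}$.

In the plane they verified both statements for small one-parameter perturbations of a disc. For general $\Omega$ they
proved the first one up to the factor $2j_{0,1}/j_{1,1}\approx1.26$, and the second one in the weaker form
$\kappa\le2\sqrt{\lambda_1}$. They also showed that $\kappa\le4\pi/\mathrm{diam}\,\Omega$. We know of no better general
estimate of $\kappa$ by a Dirichlet eigenvalue in the literature.

Here we prove the second conjecture in the plane and determine the case of equality. The proof does not use the first
conjecture, and we make no claim about higher dimensions. One of its steps is a sharp estimate of $\kappa$ by the
inradius and the area, which also gives the largest value of $\kappa$ for a given perimeter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
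\section{Statement of the result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

No smoothness of the boundary is assumed anywhere. In polar coordinates we write $\Omega=\{r<\rho(\theta)\}$, where
$\rho(\theta+\pi)=\rho(\theta)$. By symmetry the inradius of $\Omega$ is $a=\min\rho$. The area and the perimeter are
denoted by $|\Omega|$ and $P$.

\begin{Theorem}\label{Theorem1}
For every bounded convex domain $\Omega\subset\R^2$ with $\Omega=-\Omega$,
$$\kappa(\Omega)\le\sqrt{\lambda_2(\Omega)}.$$
Equality holds if and only if $\Omega$ is a disc.
\end{Theorem}

The projection of $\Omega$ onto a line has an even concave density. For such densities we will show the following.

\begin{Lemma}\label{LemmaProfile}
Let $p\ge0$ be even and concave on $[-b,b]$, with $\int_{-b}^b p\di t=2\pi p(0)>0$. Then
$\int_{-b}^b p(t)\cos t\di t\le0$.
\end{Lemma}

This lemma leads to purely geometrical bounds.

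\begin{Theorem}\label{Theorem2}
For $\Omega$ as in Theorem \ref{Theorem1},
$$\kappa(\Omega)\le\frac{4\pi a}{|\Omega|}\le\frac{8\pi}{P}.$$
Both inequalities are equalities for every rhombus.
\end{Theorem}

Since $P>2\,\mathrm{diam}\,\Omega$, Theorem \ref{Theorem2} contains the diameter bound of \cite{BLP}. Since
$|\Omega|\ge\pi a^2$, it also lowers the factor $1.26$ mentioned above to $4/j_{1,1}<1.044$.

Let us describe how the two theorems are related. By Theorem \ref{Theorem2}, a counterexample to Theorem
\ref{Theorem1} would be fairly round, and the parts of it that reach far from the origin would be narrow. For such a
domain we compare two integrals over $\theta$ with the same weight $\cos^2(\theta-\alpha)$. One is an average of $F$
over a circle. The other expresses the fact that a second eigenfunction fits into $\Omega$. The comparison then reduces
to an inequality between two explicit functions of one variable.

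To obtain the second integral we estimate the angular energy of the eigenfunction circle by circle. On small circles we
use that only odd harmonics are present, and we keep one radial moment of the resulting gain, as in the method of
intermediate problems \cite{WS}. On large circles we use the spacing of the zeros, as in Carleman's method \cite{C};
see \cite{L} for an estimate of this kind on closed curves.

Besides Courant's nodal domain theorem and the Faber--Krahn inequality (see \cite{H}), we need the nodal line theorem of
Melas \cite{M} in the form due to Alessandrini \cite{A}: \emph{if $u$ is a second Dirichlet eigenfunction of a bounded
convex planar domain $\Omega$, then the closure of $\{x\in\Omega:u(x)=0\}$ meets $\partial\Omega$ in exactly two
points.}

The numerical input consists of three short tables. Their entries are computed from elementary functions and from
values of $J_0,\dots,J_3$ at finitely many points \cite[Chapter 9]{AS}, and are rounded to the digits shown.

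%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We abbreviate
$$j=j_{1,1}=3.83171,\qquad \gamma=-J_0(j)=0.40276,$$
so that $J_2(j)=\gamma$ and $J_3(j)=4\gamma/j$. The function $J_0$ attains its minimum on $[0,\infty)$ only at $j$.
Therefore
$$D(r):=J_0(r)+\gamma$$
is positive for $r\neq j$. We also put
$$\Phi(r):=-rJ_1(r)-D(r),$$
and note that $\Phi''(r)=(r-1/r)J_1(r)$.

\medskip\noindent
Proof of Lemma \ref{LemmaProfile}: Define a probability measure $\nu$ on $[0,b]$ by $\nu([t,b])=p(t)/p(0)$, where $p(b)$
is understood as the limit from the left. Its mean is $\pi$, and
$$\int_{-b}^b p(t)\cos t\di t=2p(0)\int\sin t\di\nu(t).$$
By concavity, $\nu$ consists of a nondecreasing density and possibly an atom at $b$. Hence it is a mixture of the
uniform distributions on the intervals $[2\mu-b,b]$ with midpoints $\mu\in[b/2,b]$. The average of $\mu$ in this mixture
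is $\pi$. In particular $\pi\le b\le2\pi$.

Let $S(x)=\sin x/x$. The mean of the sine over $[2\mu-b,b]$ is
$$\sin\mu\; S(b-\mu)=(\pi-\mu)\,S(\pi-\mu)\,S(b-\mu).$$
We claim that this is at most $(\pi-\mu)S(b-\pi)$. If $\mu\le\pi$, then $0\le b-\pi\le b-\mu\le\pi$, and the claim holds
because $S$ decreases from $1$ to $0$ on $[0,\pi]$. If $\mu>\pi$, we need $S(x)S(y)\ge S(x+y)$ for $x=\mu-\pi$ and
$y=b-\mu$. This is true since $x,y\ge0$, $x+y\le\pi$, and $\log S$ is concave on $[0,\pi)$ with $\log S(0)=0$. Averaging
the claim over $\mu$ gives $\int\sin t\di\nu\le0$.
\fin

\noindent
Proof of Theorem \ref{Theorem2}: After a dilation and a rotation we have $|\Omega|=4\pi a$ and
$(0,a)\in\partial\Omega$. Let $p(t)$ be the length of the chord of $\Omega$ on the line $x_1=t$. Then $p(0)=2a$, and
Lemma \ref{LemmaProfile} gives $F(1,0)\le0$. Thus $\kappa\le1$, which is the first inequality. The support function of
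$\Omega$ is at least $a$, so $|\Omega|\ge aP/2$, which is the second.

A rhombus with side vectors $v,w$ has $F(\xi)=|\Omega|\,S(\xi\cdot v/2)\,S(\xi\cdot w/2)$. Hence
$\kappa=2\pi/|v|=8\pi/P$.
\fin

Theorem \ref{Theorem1} requires three more lemmas. The first describes the shape of a possible counterexample. The
numbers $r_i$ and $\psi_i$ in it are those of Table \ref{Table1}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccrr}
\hline
$r_i$ & $\psi_i$ & $a_i$ & $M_i(a_i)$ & $M_i'(a_i)$ & $c_i$\\
\hline
4.0 & 1.40 & $j$  & 0.069 & $-1.385$ & $-0.72$\\
4.1 & 0.88 & 3.5  & 0.041 & $-0.134$ & $-0.30$\\
4.2 & 0.69 & 3.3  & 0.022 & $0.007$  & $0.10$\\
4.3 & 0.57 & 3.1  & 0.056 & $-0.157$ & $0.55$\\
4.4 & 0.48 & 3.0  & 0.090 & $-0.006$ & $1.10$\\
4.5 & 0.40 & 2.89 & 0.029 & $0.082$  & $1.90$\\
4.6 & 0.34 & 2.89 & 0.071 & $0.479$  & $2.85$\\
4.7 & 0.28 & 2.89 & 0.016 & $0.884$  & $4.45$\\
4.8 & 0.24 & 2.89 & 0.153 & $1.180$  & $4.45$\\
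5.52 & 0   & 2.89 & 0.071 & $3.209$  & \\
\hline
\end{tabular}
\caption{Data for Lemma \ref{LemmaShape} and for the definition of $N$.}\label{Table1}
\end{table}

\begin{Lemma}\label{LemmaShape}
Assume that $\lambda_2(\Omega)=1$ and $\kappa(\Omega)\ge1$. Then $2.89<\rho(\theta)<5.52$ for all $\theta$. For each
$i$, the closure of $\Omega$ contains no arc of the circle $|x|=r_i$ with angular length $\psi_i$. Moreover, every
eigenfunction with eigenvalue $1$ is odd.
\end{Lemma}

\noindent
Proof of Lemma \ref{LemmaShape}: Theorem \ref{Theorem2} gives
\begin{equation}\label{EqArea}
|\Omega|\le4\pi a.
\end{equation}
The Faber--Krahn inequality, applied to the two nodal domains of a second eigenfunction, gives
$|\Omega|\ge2\pi j_{0,1}^2$. Hence $a\ge j_{0,1}^2/2>2.89$. Domain monotonicity gives $1\le j^2/a^2$, so $a\le j$.

Suppose that $\overline\Omega$ contains an arc of radius $r_i$ and angular length $\psi_i$. (In the last row the arc is
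a point.) It then contains the convex hull of this arc, the opposite arc and the disc of radius $a$. In every row
$\psi_i+2\arccos(2.89/r_i)<\pi$. So this hull is made of two sectors of radius $r_i$, four right triangles and two
sectors of radius $a$. Adding their areas and using (\ref{EqArea}), we find $M_i(a)\le0$, where
$$M_i(a):=\psi_i(r_i^2-a^2)+2a\sqrt{r_i^2-a^2}+2a^2\arcsin\frac a{r_i}-4\pi a.$$
The derivatives of this function are
\begin{eqnarray*}
M_i'(a)&=&2\sqrt{r_i^2-a^2}+4a\arcsin\frac a{r_i}-2\psi_ia-4\pi,\\
M_i''(a)&=&4\arcsin\frac a{r_i}+\frac{2a}{\sqrt{r_i^2-a^2}}-2\psi_i.
\end{eqnarray*}
The second derivative increases with $a$, and in every row it exceeds $2$ at $a=2.89$. Table \ref{Table1} now shows that
$M_i>0$ on $[2.89,j]$. In the first row and in the last five, the sign of $M_i'(a_i)$ shows that the minimum is at the
endpoint $a_i$. In the other four rows we use $M_i\ge M_i(a_i)-M_i'(a_i)^2/4$. This contradiction proves the statement
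on arcs, and its last row gives $\rho<5.52$.

The eigenspace is spanned by even and odd functions, so it remains to exclude an even second eigenfunction $u$. The two
boundary points of its nodal line would be of the form $\pm z$. They divide $\partial\Omega$ into two open arcs, and $u$
has a constant sign near each of these. As $u$ is even, the two signs agree; say they are positive. By Courant's theorem
the sets $\{u>0\}$ and $\{u<0\}$ are connected. The first one therefore contains a path joining the two arcs, and this
path separates $z$ from $-z$. On the other hand, by the maximum principle $u$ takes negative values near each of its
zeros in $\Omega$. So the connected set $\{u<0\}$ accumulates at both $z$ and $-z$, which is impossible.
\fin

We now set up a problem on a single ray. With the constants $c_i$ of Table \ref{Table1}, define
$$N(r)=1\quad(0<r\le4),\qquad N(r)=\tfrac14+(1+c_i)r^2\quad(r_i<r\le r_{i+1}).$$
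The $c_i$ are chosen so that
\begin{equation}\label{EqN}
N(r)\le(\pi/\psi_i)^2\qquad\textrm{for }r_i<r\le r_{i+1},
\end{equation}
as one checks at $r=r_{i+1}$. Consider the operator
$$Ly=-\frac1r(ry')'+\Big(\frac{N}{r^2}-1\Big)y\qquad\textrm{on }(0,5.52].$$
Let $U=J_1$ and $V=J_3$ on $(0,4]$, and continue both functions beyond $r=4$ as $C^1$ solutions of $Ly=0$. Let $\varphi$
be equal to $J_3$ on $(0,4]$ and to zero for $r>4$. Bessel's equation gives
\begin{equation}\label{EqLV}
LU=0,\qquad LV=-8\varphi/r^2.
\end{equation}
Put
$$m(r)=\int_0^r\varphi J_1\frac{\di s}s,\qquad n(r)=\int_r^\infty\varphi^2\frac{\di s}s,\qquad n_0=n(0),$$
and
$$Y=nU+mV.$$
By (\ref{EqLV}), $r(UV'-U'V)=8m$. For $r\le4$ the recurrence relations of the Bessel functions yield
$$m=\tfrac14\big(J_1^2-2J_0J_2-J_1J_3\big),\qquad 6n(r)=\Sigma(r)-\Sigma(4),$$
where $\Sigma=J_0^2+2J_1^2+2J_2^2+J_3^2$. In particular $m(j)=\gamma^2/2$ and $Y(j)=2\gamma^3/j$.

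\begin{Lemma}\label{LemmaBessel}
The function $Y$ is positive on $(0,5.52]$, and
\begin{equation}\label{EqCompare}
-jY(j)\,\frac{U(r)}{Y(r)}\le\Phi(r)\qquad\textrm{for }2.89\le r\le5.52.
\end{equation}
\end{Lemma}

\noindent
Proof of Lemma \ref{LemmaBessel}: On $(0,j]$ we have $nU\ge0$ and $mV>0$, so $Y>0$ there. At $r=j$ both sides of
(\ref{EqCompare}) vanish. For $r\le4$ with $r\ne j$ we write $\Phi=-hJ_1$, where $h=r+D/J_1$, and we note that
\begin{equation}\label{EqYPrime}
Y'=nJ_1'+mJ_3'.
\end{equation}
The function $J_3$ is positive and increasing on $(0,4]$. By Bessel's equation it is therefore concave on $[3,4]$. We
treat three ranges of $r$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$r$ & $n$ & $m$ & $J_3'$ & $Y$\\
\hline
3.0 & 0.04149 & 0.06575 & 0.17703 & 0.03439\\
3.2 & 0.03462 & 0.07207 & 0.16190 & 0.03377\\
3.4 & 0.02683 & 0.07686 & 0.14026 & 0.03351\\
3.6 & 0.01829 & 0.07989 & 0.11250 & 0.03360\\
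$j$ & 0.00779 & 0.08111 & 0.07357 & 0.03410\\
4.0 & 0       & 0.08050 & 0.04150 & 0.03463\\
\hline
\end{tabular}
\caption{Values needed for $r\le4$.}\label{Table2}
\end{table}

First, let $2.89\le r<j$ and $t=j-r$. Here $J_1>0$, and (\ref{EqCompare}) means $hY\le jY(j)$. The function
$\sqrt r\,J_1(r)$ is concave on $[2.8,j]$. It lies between its chord and its tangent at $j$, which gives
$$0.664\,t\le\sqrt r\,J_1(r)\le0.789\,t.$$
Consequently $D(r)=\int_r^jJ_1\di s\le0.789\,t^2/(2\sqrt r)\le0.6\,t\,J_1(r)$, and so $h\le j-0.4\,t$. Since
$(j-0.4\,t)(1+0.1\,t)\le j$, it suffices to prove
\begin{equation}\label{EqYBound}
Y(r)\le(1+0.1\,t)\,Y(j).
\end{equation}
We have $-J_1'=(J_2-J_0)/2<0.445$, because $\max J_2<0.487$. On $[3,j]$ the functions $n$ and $J_3'$ decrease and $m$
increases. Thus (\ref{EqYPrime}) gives, on any subinterval $[r',r'']$,
$$-Y'\le0.445\,n(r')-m(r')J_3'(r'').$$
By Table \ref{Table2} this bound is less than
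$$0.0023,\qquad0.0034,\qquad0.0054,\qquad0.0079$$
on $[3.6,j]$, $[3.4,3.6]$, $[3.2,3.4]$ and $[3,3.2]$, respectively. On $[2.89,3]$ we use
$n\le n(3)+0.11\,J_3(3)^2/2.89<0.046$ and $mJ_3'>0$, which give $-Y'<0.0205$.

On $[3.6,j]$, (\ref{EqYBound}) follows from $0.0023<0.1\,Y(j)$. On the four other intervals, taken from right to left,
we integrate from the right endpoint and find that $Y$ is less than
$$0.0343,\qquad0.0346,\qquad0.0354,\qquad0.0367.$$
On the same intervals the right side of (\ref{EqYBound}) is greater than
$$0.0348,\qquad0.0355,\qquad0.0362,\qquad0.0369.$$
This proves (\ref{EqYBound}).

Second, let $j<r\le4$. Now $J_1<0$, and we must show that $Y>0$ and $hY\ge jY(j)$. As $|J_1|$ increases on $[j,4]$, we
have $D(r)\le(r-j)|J_1(r)|$, so $h\ge j$. Further, $J_1'=J_0-J_1/r\ge-\gamma$, while $n$, $m$ and $J_3'$ all decrease.
Hence
$$Y'\ge m(4)J_3'(4)-\gamma\,n(j)>0.0033-0.0032>0.$$
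Therefore $Y\ge Y(j)$, which settles this range.

Third, let $4\le r\le5.52$. Here $Y=m(4)V$. Define
$$W(r)=\frac{\sqrt{jr}}{4\gamma}\,V(r),\qquad I(r)=-\frac{Y(j)}{\gamma}\,\frac{U(r)}{Y(r)}.$$
We have to show that $W>0$ and $I\le\Phi/(j\gamma)$. The equation $LV=0$ becomes $W''=c_iW$ on $(r_i,r_{i+1})$. As long
as $W>0$, the Wronskian identity gives $I'=W^{-2}$. Both equations can be solved explicitly. Let $s$ solve $s''=c_is$
with $s(0)=0$ and $s'(0)=1$. Then, for $r_i\le r<r+\delta\le r_{i+1}$,
$$W(r+\delta)=s'(\delta)W(r)+s(\delta)W'(r),\qquad I(r+\delta)=I(r)+\frac{s(\delta)}{W(r)W(r+\delta)}.$$
Starting from the values of the Bessel functions at $r=4$, we obtain Table \ref{Table3}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$r$ & $W$ & $W'$ & $I$ & $\Phi/(j\gamma)$\\
\hline
4.0 & 1.045 & 0.232 & 0.161 & 0.168\\
4.1 & 1.065 & 0.156 & 0.251 & 0.265\\
4.2 & 1.079 & 0.123 & 0.338 & 0.360\\
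4.3 & 1.092 & 0.134 & 0.423 & 0.452\\
4.4 & 1.108 & 0.195 & 0.506 & 0.539\\
4.5 & 1.134 & 0.318 & 0.586 & 0.620\\
4.6 & 1.176 & 0.537 & 0.661 & 0.696\\
4.7 & 1.247 & 0.881 & 0.729 & 0.763\\
4.8 & 1.364 & 1.460 & 0.789 & 0.823\\
5.0 & 1.788 & 2.842 & 0.873 & 0.915\\
5.2 & 2.534 & 4.737 & 0.919 & 0.967\\
5.52& 4.768 & 9.748 & 0.947 & 0.956\\
\hline
\end{tabular}
\caption{Values needed for $r\ge4$.}\label{Table3}
\end{table}

Between consecutive rows $W''=c_iW$ has a constant sign, so $W$ is positive and increasing on the whole range. Thus $I$
is increasing and concave. The function $\Phi$ is concave as well, since $J_1<0$ here. Let $r'<r''\le5.2$ be consecutive
rows. On $[r',r'']$ the function $I$ lies below its tangent at $r'$, and the table shows that
$$I(r')<\frac{\Phi(r')}{j\gamma},\qquad I(r')+\frac{r''-r'}{W(r')^2}<\frac{\Phi(r'')}{j\gamma}.$$
By the concavity of $\Phi$, this tangent lies below $\Phi/(j\gamma)$ on $[r',r'']$. Finally, on $[5.2,5.52]$ we have
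$I<0.948$ and $\Phi/(j\gamma)>0.955$.
\fin

For $0<R\le5.52$, let $X_R$ be the space of functions $y$ on $(0,R]$ with $y(R)=0$ and
$\int_0^R(y'^2+y^2/r^2)\,r\di r<\infty$. On $X_R$ we define a linear form and a quadratic form by
$$T(y)=\int_0^R\varphi\,y\,\frac{\di r}r,\qquad
q_R(y)=\int_0^R\Big(y'^2+\Big(\frac N{r^2}-1\Big)y^2\Big)r\di r+\frac8{n_0}T(y)^2.$$

\begin{Lemma}\label{LemmaRay}
Put $g=-n_0U/Y$. For $0<R\le5.52$ the form $q_R$ is positive definite, $1+g(R)>0$, and
$$q_R(y)\ge\frac8{n_0}\,\frac{T(y)^2}{1+g(R)}\qquad\textrm{for all }y\in X_R.$$
\end{Lemma}

\noindent
Proof of Lemma \ref{LemmaRay}: The lowest eigenvalue of $q_R$ in $L^2((0,R),r\di r)$ depends continuously on $R$ and is
positive for small $R$. So it is enough, for definiteness, to show that zero is never an eigenvalue.

A null function $y$ satisfies $Ly=-(8/n_0)T(y)\varphi/r^2$. By (\ref{EqLV}) it has the form $y=\sigma V+\tau U$ with
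$\sigma=T(y)/n_0$. Applying $T$ gives $\sigma n_0=\sigma(n_0-n(R))+\tau m(R)$. Together with $y(R)=0$ we obtain the system
$$\sigma n(R)-\tau m(R)=0,\qquad\sigma V(R)+\tau U(R)=0.$$
Its determinant is $Y(R)$, which is positive by Lemma \ref{LemmaBessel}. Hence $y=0$.

Now take $w=U(R)V-V(R)U$, a nonzero element of $X_R$. It satisfies $Lw=-8U(R)\varphi/r^2$ and $T(w)=n_0U(R)-Y(R)$.
Integrating by parts, we find for the associated bilinear form
$$q_R(w,y)=-\frac{8Y(R)}{n_0}\,T(y)\qquad\textrm{for all }y\in X_R.$$
In particular $q_R(w)=(8/n_0)Y(R)^2(1+g(R))$, so $1+g(R)>0$. The asserted estimate is the Cauchy--Schwarz inequality
$q_R(w,y)^2\le q_R(w)\,q_R(y)$.
\fin

\noindent
Proof of Theorem \ref{Theorem1}: Equality holds for discs. By scaling, it therefore suffices to show that a domain with
$\lambda_2(\Omega)=1$ and $\kappa(\Omega)\ge1$ is a disc. Lemma \ref{LemmaShape} applies to such a domain. Let $u$ be a
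real eigenfunction with eigenvalue $1$, extended by zero outside $\Omega$. Let $\Pi$ be the orthogonal projection of
$L^2(0,2\pi)$ onto the span of $\cos\theta$ and $\sin\theta$.

Since $u$ is odd, its restriction to a circle $|x|=r$ contains only odd harmonics. Hence, for almost every $r\le4$,
\begin{equation}\label{EqInner}
\int_0^{2\pi}u_\theta^2\di\theta\ge\int_0^{2\pi}u^2\di\theta+8\int_0^{2\pi}(u-\Pi u)^2\di\theta.
\end{equation}
For $r_i<r\le r_{i+1}$, Lemma \ref{LemmaShape} shows that the circle $|x|=r$ meets $\Omega$ in arcs of angular length at
most $\psi_i$. The function $u$ vanishes at their endpoints. The lowest Dirichlet eigenvalue of each arc is at least
$(\pi/\psi_i)^2$, so by (\ref{EqN}), for almost every $r\in(4,5.52)$,
\begin{equation}\label{EqOuter}
\int_0^{2\pi}u_\theta^2\di\theta\ge N(r)\int_0^{2\pi}u^2\di\theta.
\end{equation}

For almost every $\theta$ the function $u(\cdot,\theta)$ belongs to $X_{\rho(\theta)}$. Put
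$f(\theta)=T(u(\cdot,\theta))$. The Cauchy--Schwarz inequality in the variable $r$ gives
$$\int_0^4(u-\Pi u)^2\,\frac{\di r}r\ge\frac{(f-\Pi f)^2}{n_0}.$$
Combining this with (\ref{EqInner}) and (\ref{EqOuter}), we arrive at
\begin{equation}\label{EqEnergy}
0=\int_\Omega\big(|\nabla u|^2-u^2\big)\di x\ge\int_0^{2\pi}q_{\rho(\theta)}\big(u(\cdot,\theta)\big)\di\theta
-\frac8{n_0}\int_0^{2\pi}(\Pi f)^2\di\theta.
\end{equation}
The forms $q_R$ are positive definite, so $\Pi f\ne0$. After rotating $\Omega$ and multiplying $u$ by a constant, we may
assume that $\Pi f=\cos\theta$. Then (\ref{EqEnergy}) and Lemma \ref{LemmaRay} give
$\int_0^{2\pi}f^2/(1+g(\rho))\di\theta\le\pi$, and therefore
$$\pi^2=\Big(\int_0^{2\pi}f\cos\theta\di\theta\Big)^2\le\pi\int_0^{2\pi}\big(1+g(\rho)\big)\cos^2\theta\di\theta.$$
Thus $\int_0^{2\pi}g(\rho)\cos^2\theta\di\theta\ge0$. By (\ref{EqCompare}), $\Phi$ dominates a positive multiple of $g$
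on the range of $\rho$. We conclude that
\begin{equation}\label{EqPhiPositive}
\int_0^{2\pi}\Phi(\rho(\theta))\cos^2\theta\di\theta\ge0.
\end{equation}

It remains to use the assumption $\kappa(\Omega)\ge1$, which implies $F\ge0$ on the unit circle. The Jacobi--Anger
expansion gives
$$0\le\frac1\pi\int_0^{2\pi}F(\cos\beta,\sin\beta)\cos^2\beta\di\beta
=\int_\Omega\big(J_0(r)-J_2(r)\cos2\theta\big)\di x.$$
We carry out the radial integration with the help of
$$\int_0^\rho J_0\,r\di r=\rho J_1(\rho),\qquad\int_0^\rho J_2\,r\di r=2-2J_0(\rho)-\rho J_1(\rho).$$
A constant multiple of $\cos2\theta$ does not contribute to the angular integral, so
\begin{eqnarray*}
0&\le&\int_0^{2\pi}\Big(\rho J_1(\rho)(1+\cos2\theta)+2D(\rho)\cos2\theta\Big)\di\theta\\
&=&-2\int_0^{2\pi}\Phi(\rho)\cos^2\theta\di\theta-2\int_0^{2\pi}D(\rho)\sin^2\theta\di\theta.
\end{eqnarray*}
In view of (\ref{EqPhiPositive}) and $D\ge0$, this forces $D(\rho(\theta))=0$ for almost every $\theta$. Hence
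$\rho\equiv j$, and $\Omega$ is a disc.
\fin

\end{document}
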